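\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{propos}[teor]{Proposition}
\newtheorem{obs}[teor]{Remark}

\begin{document}

\begin{center}
{\large\bf A SHORT EXISTENCE PROOF FOR THE ALLEN-CAHN\\[0.1cm]
EQUATION WITH SINGULAR POTENTIALS\\[0.2cm]
AND DYNAMIC BOUNDARY CONDITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.6cm

\noindent{\bf Abstract.}
We give a short proof of the existence theorem of Calatroni and Colli for the
Allen-Cahn equation with two maximal monotone graphs, one in the bulk and one
in a dynamic boundary condition. The approximating problem is an ordinary
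differential equation. A single test function, built from a harmonic
extension, bounds both singular terms, and no estimate of the normal
derivative is needed. The bounds do not depend on the surface diffusion
coefficient. Hence the same proof covers the case where this coefficient is
zero, and shows that the boundary inclusion still holds almost everywhere.

\section{Introduction}

The Allen-Cahn equation \cite{AC} governs the order parameter $u$ of a
two-phase material filling a domain $\Omega$. If the material interacts with
the wall $\Gamma=\partial\Omega$, the trace $v$ of $u$ obeys an evolution
equation of its own, and one is led to the system
\begin{align}
&\partial_t u-\Delta u+\beta(u)+\pi(u)\ni f
 \quad\text{in }\Omega\times(0,T),\label{bulk}\\
&v=u|_\Gamma,\quad
 \partial_n u+\partial_t v-\nu\Delta_\Gamma v+\beta_\Gamma(v)+\pi_\Gamma(v)
 \ni f_\Gamma\quad\text{on }\Gamma\times(0,T),\label{bdry}\\
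&u(0)=u_0,\quad v(0)=u_0|_\Gamma.\label{init}
\end{align}
The functions $\pi,\pi_\Gamma$ are Lipschitz continuous. The maximal monotone
graphs $\beta,\beta_\Gamma$ may be multivalued and may have bounded domains,
as happens for the double obstacle potential.

Calatroni and Colli \cite[Theorem~2.5]{CC} proved that, if $\nu>0$ and
$\beta_\Gamma$ dominates $\beta$, there is a solution with square integrable
selections $\xi\in\beta(u)$ and $\xi_\Gamma\in\beta_\Gamma(v)$. Obtaining these
two selections is the main difficulty. Their proof, which builds on
\cite{GMS}, combines Yosida approximations with a Galerkin scheme and compares
the two approximated graphs through three lemmas. After two energy estimates,
it bounds in turn $\xi$, $\Delta u$, the $H^{3/2}(\Omega)$ norm of $u$,
$\partial_n u$, and finally $\xi_\Gamma$. The last three bounds degenerate as
$\nu\searrow0$. For $\nu=0$ a second argument is therefore used, which gives
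$\xi_\Gamma$ with values in $H^{-1/2}(\Gamma)$.

Several later papers treat related problems. Colli and Fukao \cite{CF15} add a
mass constraint, solve the regularized problem by abstract evolution theory,
and use the comparison lemma of \cite{CC}. Subdifferential methods are applied
in \cite{CGNS} to a quasi-linear equation with $\nu\ge0$, assuming that each
graph dominates the other. The subdifferential of a bulk-surface energy with
singular potentials is characterized in \cite{GKS}. In \cite{CF20} the limit
$\nu\searrow0$ is studied for the Cahn-Hilliard equation, and the boundary
condition is recovered almost everywhere when the graphs have the same growth.

In this paper we prove the theorem of \cite{CC} without estimating
$\partial_n u$. Formally, let $h$ be the harmonic function with boundary values
$\beta_\Gamma(v)$. Testing with $h$ gives a diffusion term of the right sign,
and $\norm{h}_{L^2(\Omega)}\le K\norm{h}_{L^2(\Gamma)}$ with $K$ depending only
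on $\Omega$. As a consequence, the test function
\[
K^2\beta(u)+h
\]
controls $\beta(u)$ and $\beta_\Gamma(v)$ at the same time.

The two properties of $h$ are known. The sign property expresses the complete
accretivity of the Dirichlet-to-Neumann operator (see \cite{Ha}). The $L^2$
inequality goes back to Fichera \cite{Fi}, and the use of the torsion function
to estimate its constant to Payne \cite{Pa} (see also \cite{BFG}). We prove
both below, and we are not aware of an earlier use of them for
\eqref{bulk}-\eqref{init}. From \cite{CC} we keep the Yosida approximation,
the energy estimate, the idea of testing with $\beta(u)$, and the
identification of the limits by monotonicity.

\subsection{Outline of the paper}
Section~\ref{sec:main} states the theorem and Section~\ref{sec:ex} proves it.
Along with the Yosida approximation we use a pseudoparabolic regularization, a
classical device (cf.\ \cite{ST}). It makes the approximating problem an
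ordinary differential equation, so neither a Galerkin scheme nor an existence
theorem for parabolic equations is required. Two estimates then allow us to
pass to the limit. Section~\ref{sec:zero} is not needed for the existence
theorem; it records the consequences for $\nu=0$.

\subsection{Notation}
The letter $C$ denotes constants that depend only on $\Omega$, $T$, $\pi$,
$\pi_\Gamma$, the numbers $\eta,C_\Gamma$ in \eqref{comp}, and an upper bound
for the quantity \eqref{data}. They may vary between occurrences and have no
other dependence on $\nu$ or on the approximation parameter $\eps$. A prime on
a vector-valued function denotes its time derivative.

\section{Main results}\label{sec:main}

Let $\Omega\subset\R^d$, $d>1$, be a bounded domain with smooth boundary
$\Gamma$. Fix $T>0$ and $\nu\ge0$, and put $Q:=\Omega\times(0,T)$ and
$\Sigma:=\Gamma\times(0,T)$. We assume that
\begin{align}
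&\hat\beta,\hat\beta_\Gamma:\R\to[0,+\infty]\ \text{ are convex and l.s.c.},
 \quad\hat\beta(0)=\hat\beta_\Gamma(0)=0,\label{convex}\\
&\pi,\pi_\Gamma:\R\to\R\ \text{ are Lipschitz continuous},\label{lip}
\end{align}
and we set $\beta:=\partial\hat\beta$ and
$\beta_\Gamma:=\partial\hat\beta_\Gamma$. For a maximal monotone graph
$\alpha$ with domain $D(\alpha)$, let $\alpha^\circ(r)$ be the element of
$\alpha(r)$ of least modulus. The compatibility condition of \cite{CC} asks
that, for some $\eta>0$ and $C_\Gamma\ge0$,
\begin{equation}\label{comp}
D(\beta_\Gamma)\subseteq D(\beta),\qquad
|\beta^\circ(r)|\le\eta|\beta_\Gamma^\circ(r)|+C_\Gamma
\quad\text{for all }r\in D(\beta_\Gamma).
\end{equation}

We work with the spaces
\[
H:=L^2(\Omega),\quad H_\Gamma:=L^2(\Gamma),\quad
V:=H^1(\Omega),\quad V_\Gamma:=H^1(\Gamma),\quad \cH:=H\times H_\Gamma .
\]
Elements of $\cH$ are written $[g,g_\Gamma]$, and $(\cdot,\cdot)$ and
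$\norm{\cdot}$ are the scalar product and the norm of $\cH$. A function
$z\in V$ is identified with $[z,z|_\Gamma]$; this embeds $V$ compactly in
$\cH$. Let $\cV:=\{z\in V: z|_\Gamma\in V_\Gamma\}$ if $\nu>0$, and $\cV:=V$
if $\nu=0$. On $\cV$ we define
\begin{gather*}
a(w,z):=\int_\Omega\nabla w\cdot\nabla z
 +\nu\int_\Gamma\nabla_\Gamma w\cdot\nabla_\Gamma z,\\
E(z):=\frac12a(z,z)+\int_\Omega\hat\beta(z)+\int_\Gamma\hat\beta_\Gamma(z),
\end{gather*}
omitting the term with $\nabla_\Gamma$ if $\nu=0$. With the scalar product
$(w,z)+a(w,z)$, the space $\cV$ is a separable Hilbert space. We also set
$F:=[f,f_\Gamma]$ and $\Pi[g,g_\Gamma]:=[\pi(g),\pi_\Gamma(g_\Gamma)]$, so that
$\Pi$ is Lipschitz continuous on $\cH$. The data are required to satisfy
$F\in L^2(0,T;\cH)$, $u_0\in\cV$, and
\begin{equation}\label{data}
\norm{F}_{L^2(0,T;\cH)}+\norm{u_0}+E(u_0)<+\infty .
\end{equation}

By a \emph{solution} to \eqref{bulk}-\eqref{init} we mean a function $u$, with
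trace $v$, and a pair $\Xi=[\xi,\xi_\Gamma]$ such that
\begin{align}
&u\in H^1(0,T;\cH)\cap L^\infty(0,T;\cV),\quad
 \Xi\in L^2(0,T;\cH),\quad u(0)=u_0\ \text{ in }\cH,\label{reg}\\
&\xi\in\beta(u)\ \text{ a.e.\ in }Q,\qquad
 \xi_\Gamma\in\beta_\Gamma(v)\ \text{ a.e.\ on }\Sigma,\label{incl}\\
&(u',z)+a(u,z)+(\Xi+\Pi u,z)=(F,z)
 \quad\text{for all }z\in\cV,\ \text{ a.e.\ in }(0,T).\label{var}
\end{align}

\begin{teor}[Existence]\label{exist}
Under the assumptions \eqref{convex}-\eqref{data}, for every $\nu\ge0$ problem
\eqref{reg}-\eqref{var} has a solution, and this solution satisfies
\begin{equation}\label{bound}
\norm{u}_{H^1(0,T;\cH)}+\norm{u}_{L^\infty(0,T;\cV)}
+\norm{\Xi}_{L^2(0,T;\cH)}\le C .
\end{equation}
\end{teor}

\begin{obs}
For $\nu>0$ this is \cite[Theorem~2.5]{CC}, with the same hypotheses. Indeed,
the condition on $u$ in \eqref{reg} says that
\[
u\in L^\infty(0,T;V)\cap H^1(0,T;H),\qquad
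v\in L^\infty(0,T;V_\Gamma)\cap H^1(0,T;H_\Gamma),
\]
and \eqref{var} is the variational equation of \cite{CC}, whose duality
pairings reduce to integrals for such functions.
\end{obs}

\section{Existence}\label{sec:ex}

We first recall two standard tools. Let $\alpha=\partial\hat\alpha$ be either
$\beta$ or $\beta_\Gamma$, and let $\eps\in(0,1)$. The Yosida approximation
$\alpha_\eps:=\eps^{-1}(I-(I+\eps\alpha)^{-1})$ is nondecreasing, is Lipschitz
continuous with constant $1/\eps$, and vanishes at $0$. Moreover
(see \cite[Propositions~2.6 and~2.11]{Br}),
\begin{equation}\label{yos}
\alpha_\eps(r)\in\alpha\big(r-\eps\alpha_\eps(r)\big),\qquad
0\le\hat\alpha_\eps(r):=\int_0^r\alpha_\eps\le\hat\alpha(r)
\qquad\text{for all }r\in\R,
\end{equation}
and $|\alpha_\eps|\le|\alpha^\circ|$ on $D(\alpha)$.

The second tool is the chain rule (see, e.g., \cite[Theorem~2.1.11]{Zi}). If
$\gamma:\R\to\R$ is nondecreasing and Lipschitz continuous and $z\in V$, then
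$\gamma(z)$ belongs to $V$, has trace $\gamma(z|_\Gamma)$, and satisfies
$\nabla z\cdot\nabla\gamma(z)\ge0$ a.e. The analogous statement holds in
$V_\Gamma$. In particular,
\begin{equation}\label{chain}
\gamma(z)\in\cV\quad\text{and}\quad a(z,\gamma(z))\ge0
\qquad\text{for all }z\in\cV .
\end{equation}

Set $B_\eps[g,g_\Gamma]:=[\beta_\eps(g),\beta_{\Gamma,\eps}(g_\Gamma)]$. This
map is Lipschitz continuous on $\cH$ with constant $1/\eps$. The approximating
problem is to find $u_\eps$ with $u_\eps(0)=u_0$ and, a.e.\ in $(0,T)$,
\begin{equation}\label{approx}
(u_\eps',z)+a(u_\eps+\eps u_\eps',z)+(B_\eps u_\eps+\Pi u_\eps,z)=(F,z)
\quad\text{for all }z\in\cV .
\end{equation}

\begin{propos}
The approximating problem has a solution $u_\eps\in H^1(0,T;\cV)$.
\end{propos}
\begin{proof}
Give $\cV$ the equivalent scalar product $(w,z)+\eps a(w,z)$. By the Riesz
theorem, \eqref{approx} takes the form $u_\eps'+R(u_\eps)=\tilde F$, where
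$R:\cV\to\cV$ is Lipschitz continuous and $\tilde F\in L^2(0,T;\cV)$. The
Cauchy-Lipschitz theorem applies.
\end{proof}

\subsection{Estimates}

\subsubsection{First a priori estimate}
Let $E_\eps$ be defined like $E$, with $\hat\beta_\eps$ and
$\hat\beta_{\Gamma,\eps}$ in place of $\hat\beta$ and $\hat\beta_\Gamma$. It
is of class $C^1$ on $\cV$. Taking $z=u_\eps'\in\cV$ in \eqref{approx} and
integrating, we find
\[
\int_0^t\big(\norm{u_\eps'}^2+\eps a(u_\eps',u_\eps')\big)+E_\eps(u_\eps(t))
=E_\eps(u_0)+\int_0^t(F-\Pi u_\eps,u_\eps').
\]
Put $y(t):=\int_0^t\norm{u_\eps'}^2$. Since
$\norm{u_\eps(t)}\le\norm{u_0}+(Ty(t))^{1/2}$, we have
$\norm{\Pi u_\eps}^2\le C(1+y)$. Young's inequality and \eqref{yos} then give
\[
\frac12y(t)+\eps\int_0^ta(u_\eps',u_\eps')+\frac12a(u_\eps(t),u_\eps(t))
\le E(u_0)+\frac12\int_0^t\norm{F-\Pi u_\eps}^2\le C+C\int_0^ty .
\]
By the Gronwall lemma,
\begin{equation}\label{first}
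\norm{u_\eps}_{H^1(0,T;\cH)}+\norm{u_\eps}_{C^0([0,T];\cV)}
+\eps\int_0^Ta(u_\eps',u_\eps')\le C .
\end{equation}

\subsubsection{Two preliminary lemmas}
The first lemma transfers \eqref{comp} to the approximations. Versions with
$\eta$ in place of $\eta+1$ appear in \cite[Lemma~4.4]{CC} and
\cite[Appendix]{CF20}. The larger constant is harmless and permits a direct
proof.

\begin{lemm}\label{lem:comp}
For all $r\in\R$ we have
$|\beta_\eps(r)|\le(\eta+1)|\beta_{\Gamma,\eps}(r)|+C_\Gamma$.
\end{lemm}
\begin{proof}
Let $s:=r-\eps\beta_{\Gamma,\eps}(r)$. By \eqref{yos},
$\beta_{\Gamma,\eps}(r)\in\beta_\Gamma(s)$. Thus $s\in D(\beta_\Gamma)$ and
$|\beta_\Gamma^\circ(s)|\le|\beta_{\Gamma,\eps}(r)|$, and \eqref{comp} yields
\[
|\beta_\eps(r)|\le|\beta_\eps(s)|+\frac{|r-s|}{\eps}
\le|\beta^\circ(s)|+|\beta_{\Gamma,\eps}(r)|
\le(\eta+1)|\beta_{\Gamma,\eps}(r)|+C_\Gamma .\qedhere
\]
\end{proof}

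For $z\in V$, let $Pz\in V$ be the harmonic function with the same trace as
$z$. It is determined by $Pz-z\in H^1_0(\Omega)$ and
$\int_\Omega\nabla Pz\cdot\nabla\varphi=0$ for all $\varphi\in H^1_0(\Omega)$.

\begin{lemm}\label{lem:harm}
There is a constant $K\ge1$, depending only on $\Omega$, with the following
property. If $w\in\cV$ and $\gamma:\R\to\R$ is nondecreasing and Lipschitz
continuous, then $h:=P(\gamma(w))$ belongs to $\cV$ and
\[
a(w,h)\ge0,\qquad\norm{h}_H\le K\norm{h}_{H_\Gamma}.
\]
\end{lemm}
\begin{proof}
As $h$ and $\gamma(w)$ have the same trace, $h\in\cV$ and the surface term in
$a(w,h)$ is nonnegative. Let $k:=Pw$. Both $w-k$ and $h-\gamma(k)$ lie in
$H^1_0(\Omega)$. Using that $h$ is harmonic, and then that $k$ is, we get
\[
\int_\Omega\nabla w\cdot\nabla h=\int_\Omega\nabla k\cdot\nabla h
=\int_\Omega\nabla k\cdot\nabla\gamma(k)\ge0 .
\]
This proves the first inequality.

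For the second, let $\theta\in C^2(\overline\Omega)$ be the torsion function,
that is, the classical solution of $-\Delta\theta=1$ in $\Omega$ with
$\theta=0$ on $\Gamma$ (see \cite[Theorem~6.14]{GT}). By the maximum
principle, $\theta\ge0$. Since $\theta h\in H^1_0(\Omega)$ and $h$ is harmonic,
$\int_\Omega h\nabla h\cdot\nabla\theta=-\int_\Omega\theta|\nabla h|^2\le0$.
Green's formula, which extends from smooth $h$ to $h\in V$ by density, gives
\[
\int_\Omega h^2=-\int_\Omega h^2\Delta\theta
=2\int_\Omega h\nabla h\cdot\nabla\theta-\int_\Gamma h^2\partial_n\theta
\le\max_\Gamma|\partial_n\theta|\int_\Gamma h^2 .\qedhere
\]
\end{proof}

\subsubsection{Second a priori estimate}
Fix a time at which \eqref{approx} holds, and let
$w:=u_\eps+\eps u_\eps'\in\cV$. The Lipschitz constant of $B_\eps$ being
$1/\eps$, we have
\begin{equation}\label{shift}
\norm{B_\eps w-B_\eps u_\eps}\le\norm{u_\eps'} .
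\end{equation}
Hence \eqref{approx} can be written as
\begin{equation}\label{stat}
a(w,z)+(B_\eps w,z)=(G,z)\quad\text{for all }z\in\cV,
\end{equation}
where $G:=F-\Pi u_\eps-u_\eps'+B_\eps w-B_\eps u_\eps$ satisfies
$\norm{G}\le\norm{F-\Pi u_\eps}+2\norm{u_\eps'}$. Set
\[
X:=\norm{\beta_\eps(w)}_H,\qquad
Y:=\norm{\beta_{\Gamma,\eps}(w)}_{H_\Gamma},\qquad
N:=\norm{B_\eps w}=(X^2+Y^2)^{1/2},
\]
and choose in \eqref{stat}
\[
z:=K^2\beta_\eps(w)+h,\qquad\text{where }\ h:=P\big(\beta_{\Gamma,\eps}(w)\big).
\]
By \eqref{chain} and Lemma~\ref{lem:harm}, we have $z\in\cV$, $a(w,z)\ge0$ and
$\norm{h}_H\le KY$. The product $\beta_\eps\beta_{\Gamma,\eps}$ is nonnegative,
because both factors are nondecreasing and vanish at $0$. Therefore
\begin{align*}
(B_\eps w,z)&=K^2X^2+\int_\Omega\beta_\eps(w)h
 +K^2\int_\Gamma\beta_{\Gamma,\eps}(w)\beta_\eps(w)+Y^2\\
&\ge K^2X^2-KXY+Y^2\ge\frac12\big(K^2X^2+Y^2\big)\ge\frac12N^2 .
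\end{align*}
On the other hand, Lemma~\ref{lem:comp} bounds the trace of $\beta_\eps(w)$, so
that
\[
\norm{z}\le\norm{z}_H+\norm{z}_{H_\Gamma}
\le K^2X+KY+K^2\big((\eta+1)Y+C_\Gamma|\Gamma|^{1/2}\big)+Y\le C(1+N).
\]
Thus \eqref{stat} gives $N^2\le C\norm{G}(1+N)$, whence $N\le1+C\norm{G}$. By
\eqref{shift},
\[
\norm{B_\eps u_\eps}\le C\big(1+\norm{F-\Pi u_\eps}+\norm{u_\eps'}\big)
\quad\text{a.e.\ in }(0,T),
\]
and from \eqref{first} we conclude that
\begin{equation}\label{second}
\norm{B_\eps u_\eps}_{L^2(0,T;\cH)}\le C .
\end{equation}

\subsection{Passage to the limit}\label{sec:lim}
By \eqref{first}, the functions $u_\eps:[0,T]\to\cH$ are equicontinuous and
take their values in a bounded subset of $V$, which is relatively compact in
$\cH$. The Ascoli theorem, \eqref{first} and \eqref{second} provide a sequence
$\eps\searrow0$ along which
\begin{align*}
u_\eps\to u\quad&\text{strongly in }C^0([0,T];\cH)
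 \text{ and weakly star in }H^1(0,T;\cH)\cap L^\infty(0,T;\cV),\\
B_\eps u_\eps\to\Xi\quad&\text{weakly in }L^2(0,T;\cH).
\end{align*}
Then \eqref{reg} and \eqref{bound} hold, and $\Pi u_\eps\to\Pi u$ in
$C^0([0,T];\cH)$. For each $z\in\cV$, \eqref{first} shows that
$\eps a(u_\eps',z)$ has norm at most $C\eps^{1/2}a(z,z)^{1/2}$ in $L^2(0,T)$.
We may thus take the weak limit of \eqref{approx} in $L^2(0,T)$. This gives
\eqref{var}, with an exceptional set of times independent of $z$ because $\cV$
is separable.

Finally, write $\Xi=[\xi,\xi_\Gamma]$. By \eqref{yos} and \eqref{second},
\[
\beta_\eps(u_\eps)\in\beta\big(u_\eps-\eps\beta_\eps(u_\eps)\big)
\ \text{ a.e.\ in }Q,\qquad
u_\eps-\eps\beta_\eps(u_\eps)\to u\ \text{ strongly in }L^2(Q).
\]
The operator induced by $\beta$ on $L^2(Q)$ is maximal monotone, so its graph
is closed under strong convergence of the arguments and weak convergence of the
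values \cite[Example~2.3.3 and Proposition~2.5]{Br}. Hence $\xi\in\beta(u)$
a.e.\ in $Q$. The same reasoning in $L^2(\Sigma)$ gives
$\xi_\Gamma\in\beta_\Gamma(v)$ a.e.\ on $\Sigma$. This proves
Theorem~\ref{exist}.\qed

\section{The case without surface diffusion}\label{sec:zero}

For $\nu=0$, Theorem~\ref{exist} gives $\xi_\Gamma\in L^2(\Sigma)$ and the
pointwise inclusion \eqref{incl}, whereas \cite[Theorem~5.3]{CC} gives
$\xi_\Gamma\in L^2(0,T;H^{-1/2}(\Gamma))$ and a generalized inclusion. Testing
\eqref{var} with $z\in H^1_0(\Omega)$ shows that $\Delta u\in L^2(Q)$. A general
$z\in V$ then shows that the normal derivative, defined by Green's formula, is
\[
\partial_n u=f_\Gamma-\partial_t v-\xi_\Gamma-\pi_\Gamma(v)\in L^2(\Sigma).
\]
So \eqref{bdry} holds almost everywhere. The convergence result of \cite{CC}
improves in the same way. In its statement we display the dependence of $\cV$
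and $E$ on $\nu$.

\begin{teor}[Uniqueness and convergence as $\nu\searrow0$]
Assume \eqref{convex}-\eqref{comp}. For every $\nu\ge0$, problem
\eqref{reg}-\eqref{var} has at most one solution. Next, fix
$F\in L^2(0,T;\cH)$. Let $u_0\in V$ and $u_{0\nu}\in\cV_\nu$, $0<\nu\le1$,
satisfy
\[
E_0(u_0)<+\infty,\qquad\sup_{0<\nu\le1}E_\nu(u_{0\nu})<+\infty,\qquad
u_{0\nu}\rightharpoonup u_0\ \text{ in }V\ \text{ as }\nu\searrow0 .
\]
Let $(u^\nu,\Xi^\nu)$ be the solution with coefficient $\nu$ and initial value
$u_{0\nu}$, and let $(u,\Xi)$ be the solution with coefficient $0$ and initial
value $u_0$. Then, as $\nu\searrow0$,
\begin{align*}
u^\nu\to u\quad&\text{strongly in }C^0([0,T];\cH)
 \text{ and weakly star in }H^1(0,T;\cH)\cap L^\infty(0,T;V),\\
\Xi^\nu\to\Xi\quad&\text{weakly in }L^2(0,T;\cH).
\end{align*}
\end{teor}
\begin{proof}
For uniqueness we follow \cite[Section~3]{CC}. Given two solutions, test the
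difference of their equations with $u_1-u_2$. By monotonicity and \eqref{lip},
$\frac{d}{dt}\norm{u_1-u_2}^2\le C\norm{u_1-u_2}^2$, so $u_1=u_2$. Then
$(\Xi_1-\Xi_2,z)=0$ for all $z\in\cV$. Taking first $z\in C^\infty_c(\Omega)$
and then $z\in C^\infty(\overline\Omega)$, we obtain $\Xi_1=\Xi_2$.

For the convergence, note that $u_{0\nu}\to u_0$ in $\cH$, so \eqref{bound}
holds uniformly for small $\nu$. As in Subsection~\ref{sec:lim}, every sequence
$\nu\searrow0$ has a subsequence along which $(u^\nu,\Xi^\nu)$ converges in the
stated topologies. The limit satisfies \eqref{reg} with $\cV=V$, and it
satisfies \eqref{incl} by the closedness of the graphs. For
$z\in C^\infty(\overline\Omega)$, \eqref{bound} gives
\[
\Big|\,\nu\int_\Gamma\nabla_\Gamma u^\nu\cdot\nabla_\Gamma z\,\Big|
\le C\nu^{1/2}\norm{\nabla_\Gamma z}_{H_\Gamma}\to0
\quad\text{a.e.\ in }(0,T).
\]
Hence the limit satisfies \eqref{var} with $\nu=0$ for such $z$, and by density
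for all $z\in V$. By uniqueness it equals $(u,\Xi)$, and the whole family
converges.
\end{proof}

\end{document}
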